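\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\hb}{[[\hbar]]}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\giv}{\mathfrak{giv}}
\newcommand{\rd}{\mathrm{d}}
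\newcommand{\rE}{\mathrm{E}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\GIV}{\mathrm{GIV}}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\GGRT}{\mathrm{GGRT}}
\newcommand{\CGra}{\mathrm{CGra}}
\newcommand{\Taut}{\mathrm{TautGra}_A}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\title{The Givental--Grothendieck--Teichm\"uller group and its action on quantum Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohomological field theories, graph complexes, Givental group, Grothendieck--Teichm\"uller group, quantum master equation.}

\begin{document}

\begin{abstract}
We determine the structure of the Givental--Grothendieck--Teichm\"uller group of Dotsenko, Shadrin, Vaintrob, and Vallette. It is the direct product of the universal deformation group, which is built from undecorated graphs, and of the Givental group with coefficients in $\K\hb$. The first factor acts freely on the gauge classes of those quantum homotopy cohomological field theories whose quantum product has a simple factor. We compute the kernel of the action of the whole group whenever the homology of the state space has a non-zero even element. Along the way, we correct the computation of the homology of the classical tautological graph complex.
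\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Symmetries of cohomological field theories}
A cohomological field theory (CohFT) \cite{KM94} is a system of cohomology classes on the moduli spaces $\oM_{g,n}$, with coefficients in the tensor powers of a vector space $A$, which is compatible with the gluing maps. Such systems carry an action of the Givental group \cite{Giv01,Tel12}. They are also solutions of a master equation, and Merkulov and Willwacher \cite{MW14} showed that solutions of quantum master equations carry an action of the Grothendieck--Teichm\"uller group $\GRT_1$, through Kontsevich's graph complex \cite{Wil15}.

\medskip

Dotsenko, Shadrin, Vaintrob, and Vallette \cite{DSVV24} brought the two actions together. They introduced quantum homotopy CohFTs, which generalize the classes used by Buryak and Rossi \cite{BR16} to quantize integrable hierarchies, and a complex of graphs decorated by tautological classes which acts on them. The even homology of this complex is the \emph{Givental--Grothendieck--Teichm\"uller group} $\GGRT$. Undecorated graphs give the \emph{universal deformation group} $\rG$, and setting $\hbar=1$ gives the Givental group $\GIV$. Their main theorem \cite[Theorem~4.22]{DSVV24} provides embeddings
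\[
\GRT_1\hookrightarrow \rG\hookrightarrow \GGRT\hookleftarrow \GIV\ .
\]
They also show that one element of $\rG$, the tetrahedron, acts non-trivially \cite[Proposition~3.28]{DSVV24}. They leave open the description of $\GGRT$ and of its action. These two problems, on which we know of no later work, are the subject of the present paper.

\subsection*{Structure of the group}
The decorated graph complex is much larger than the undecorated one, but almost all of the difference turns out to be acyclic. Our main result (Theorem~\ref{thm:main}) is that, for every $A$ for which the group is defined,
\[
\GGRT\ \cong\ \rG\times \GIV\hb\ .
\]
So there are no other symmetries than the two known families and their $\K\hb$-linear combinations, and the two families commute. The decomposition already holds for the dg Lie algebras, up to quasi-isomorphism (Theorem~\ref{thm:split}).

The same computation shows that the Lie algebra of $\GIV$ is that of Givental and Teleman, up to an abelian factor which vanishes when $A$ is even. This corrects \cite[Theorem~4.12]{DSVV24}, where a universal enveloping algebra is found instead, see Remark~\ref{rem:correction}.

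\subsection*{Action on quantum homotopy CohFTs}
We obtain the following results on the action.
\begin{itemize}
\item The group $\rG$, and hence $\GRT_1$, acts freely on the gauge classes of the theories whose quantum product has a field as a direct factor (Theorem~\ref{thm:free}). This covers the Buryak--Rossi quantizations of all semisimple CohFTs.
\item In rank one, if one keeps only classes of degree zero and discards vacuum terms, the gauge classes with a fixed strict part form a $\rG$-torsor (Theorem~\ref{thm:torsor}).
\item If the homology of $A$ has a non-zero even element, the kernel of the action of $\GGRT$ is generated by three explicit families (Theorem~\ref{thm:kernel}). One of them comes from a chain-level form of Mumford's formula for the Hodge bundle.
\end{itemize}

Two things are not achieved here. First, we do not compute $\rG$ in closed form. This is a problem about Kontsevich's graph homology alone, and we show that the simplest possible answer is wrong: $\rG$ is super-exponentially larger than the subgroup generated by $\GRT_1$ over $\K\hb$ (Proposition~\ref{prop:size}). Second, we do not compute the kernel when the homology of $A$ is purely odd. A non-zero space of this kind carries no CohFT with unit.

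\subsection*{Related computations}
The contraction used in Section~\ref{sec:homology} is a variant of the standard arguments on bivalent vertices and on edge decorations in graph complexes, see \cite{Wil15,Ziv20}. Modulo $\hbar$ and in rank one, the key computation of Section~\ref{sec:free} is a version of the result of Turchin and Willwacher \cite{TW18} on the hairy graph complex twisted by the tripod. The removal of genera, loops, and repeated legs in it is parallel to the contractibility results of Chan, Galatius, and Payne \cite{CGP22}. We prove the forms of these statements that we need. The size of $\rG$ is deduced from theorems of Khoroshkin, Willwacher, and \v{Z}ivkovi\'c \cite{KWZ17} and of Borinsky \cite{Bor24}.

\medskip

\paragraph{\bf Layout.} Section~\ref{sec:recall} recalls the constructions of \cite{DSVV24}. Section~\ref{sec:homology} computes the homology of the tautological graph complex. Section~\ref{sec:free} studies the action of $\rG$, and Section~\ref{sec:kernel} determines the kernel of the action of $\GGRT$.

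\medskip

\paragraph{\bf Conventions.}
We work over a field $\K$ of characteristic $0$, with $\mathbb Z/2\mathbb Z$-gradings and the Koszul sign rule. As in \cite[Assumption~4.9]{DSVV24}, $A\ne 0$ is a finite-dimensional dg vector space with a non-degenerate even symmetric pairing compatible with its differential $\rd_A$. We write $H_A$ for its homology and $\II\in A^{\otimes 2}$ for the tensor corresponding to the identity. A newly created odd edge is always placed first. To \emph{number} some features of the graphs in a complex means to pass to the complex in which they are numbered. The original complex is recovered by taking coinvariants, which commutes with homology. We use freely that a map of complexes with complete exhaustive filtrations is a quasi-isomorphism if it is an isomorphism on some page of the spectral sequences \cite[Theorem~5.5.11]{Wei94}.

\section{Tautological graphs}\label{sec:recall}

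This section fixes notation. Unless stated otherwise, its contents come from \cite{DSVV24}.

\subsection{Quantum homotopy CohFTs}
Let $\fg_A$ be the space of series of connected stable graphs with odd edges, with each vertex $v$ labeled by a class in $H^\bullet(\oM_{g(v),n(v)})$, and with unordered legs labeled by elements of $A$. Its differential is $\rd=\rd_A-\rd_1-\rd_2$. The operator $\rd_1+\rd_2$ creates an edge by applying $\frac12\sum_\iota\iota^*$ at each vertex. Here $\iota$ runs over the non-separating gluing map, which gives $\rd_1$, and over the separating gluing maps indexed by ordered splittings, which give $\rd_2$. The operator $\Delta$ joins an unordered pair of legs using the pairing, and the bracket $\{\,,\}$ joins legs of two graphs. The filtration by $2g-2+n$, for graphs of total genus $g$ with $n$ legs, is complete.

\begin{definition}[Quantum homotopy CohFT]
A \emph{quantum homotopy CohFT} is an even solution $\alpha\in\fg_A\hb$ of the master equation
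\[\rd\alpha+\hbar\Delta\alpha+\tfrac12\{\alpha,\alpha\}=0\ .\]
We write $\alpha^{[u]}$ for its part with $u$ edges, and call $\alpha$ \emph{strict} if $\alpha=\alpha^{[0]}$.
\end{definition}

The twisted differential is $\rd^\alpha=\rd+\hbar\Delta+\{\alpha,-\}$. An odd element $\xi$ acts by the gauge transformation
\begin{equation}\label{eq:gauge}
\xi\cdot\alpha=\alpha+\sum_{k\geqslant1}\tfrac1{k!}\{\xi,-\}^{k-1}(\rd^\alpha\xi)\ .
\end{equation}
The $\rd_A$-homology class of $\alpha^{[0]}$ is a strict theory on $H_A$. By \eqref{eq:gauge}, it depends only on the gauge class of $\alpha$. We call it the \emph{underlying strict theory}.

\subsection{The tautological graph operad}
Put $\rM=Z_\bullet(A^{\otimes2})[[\psi_1,\psi_2]]^{\Sy_2}$, and let $\rM_0\subset\rM$ be the subspace of constant series. The complex of edge labels is
\[\rE=\rM\oplus s^{-1}\rM\ ,\qquad \rd_\rE(m)=s^{-1}(\psi_1+\psi_2)m\ .\]
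Edges labeled by $\rM$ are called \emph{dashed}, those labeled by $s^{-1}\rM$ \emph{usual}, and those labeled by $\epsilon=s^{-1}\II$ \emph{standard}.

The Lie algebra $\fL$ consists of the sums $\ell+R+T$, where $\ell$ is a series in symbols $e_i$, for $i\geqslant1$, and $f_j$, for odd $j\geqslant 1$, and where $R\in\psi Z_\bullet(A^{\otimes2})[[\psi]]$ and $T\in\psi^2Z_\bullet(A)[[\psi]]$. Its non-zero brackets are the commutators of the elements $R$, viewed as operators, together with $[R,T]=-RT$ and $[e_i,T]=-\psi^iT$. It acts on $\rE$: the elements $\ell$ and $T$ act by zero, and $R$ acts by minus the sum of its contractions with the two ends of a label. In particular, $R\cdot\II=-R(\psi_1)-R^{(12)}(\psi_2)$.

\begin{definition}[Tautological graph operad]
The space $\Taut(n)$ is spanned by the connected graphs with $n$ numbered vertices labeled by $\mathrm U(\fL)$ and with edges, possibly loops, labeled by $\rE$. Composition inserts a graph into a vertex and reconnects each half-edge in all ways. Vertex labels are moved to the inputs by the relation
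\begin{equation}\label{eq:relation}
X\circ_1\Gamma-(-1)^{|X||\Gamma|}\sum_i\Gamma\circ_iX=X\cdot\Gamma\ ,
\end{equation}
where $X\in\fL$, the graph $\Gamma$ has no vertex labels, and $X$ acts on each edge label in turn. The graphs with standard edges only and no vertex labels form the suboperad $\CGra$.
\end{definition}

By \cite[Theorem~4.8]{DSVV24}, this is a dg operad and it acts on $\fg_A$ as follows. One sums over the injective assignments of half-edges to legs of the inputs. A usual edge joins two legs, contracts their labels with its own, and inserts the $\psi$-classes. A dashed edge does the same and then pushes forward along the gluing map. The element $R$ acts on each leg in turn. The element $T$ is paired with a leg, which is then forgotten by push-forward. Finally, $e_i$ and $f_j$ multiply the label of each vertex in turn by $\kappa_i$ and by the Chern character $\mathrm{ch}_j$ of the Hodge bundle.

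We define the \emph{weight} $w$ as half of the amount by which an operation raises cohomological degrees. So $e_i$ and $f_j$ have weights $i$ and $j$, each variable $\psi$ and each dashed edge counts for $1$, and each element $T$ counts for an additional $-1$. The Lie algebra $\fL$ lies in positive weights. We write $u$ for the number of usual edges. Graphs with given $(w,u)$ span a finite-dimensional space. All spaces of graphs, and in particular tensor products of power series, are completed with respect to $(w,u)$.

\subsection{Deformation complexes}
We identify invariants with coinvariants and put
\[\fa_A=\prod_{n\geqslant1}\Taut(n)_{\Sy_n}\hb\ .\]
Its Lie bracket is the commutator of $\Gamma\star\Gamma'=\sum_i\Gamma\circ_i\Gamma'$. For $m\in\rE$, let $\vartheta_m$ and $\omega_m$ be one half of the graph with a single edge labeled by $m$ and with two vertices and one vertex respectively. Put $\theta_m=\vartheta_m+\hbar\,\omega_m$. We drop the index when $m=\epsilon$. The differential of $\fa_A$ is
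\[\partial=\rd_\rE+[\theta,-]\ .\]
It preserves $w$ and raises $u$ by $1$. We write $H^{[u]}$ for the homology in degree $u$. Let $\fa_0\subset\fa_A$ be the dg Lie subalgebra defined by $\CGra$, and let $\fb_A$ be defined like $\fa_A$, but over $\K$ and with $\hbar=1$.

\begin{definition}[Deformation groups]
The groups $\GGRT$, $\rG$, and $\GIV$ are the Lie algebras $H_\ev(\fa_A)$, $H_\ev(\fa_0)$, and $\giv=H_\ev(\fb_A)$, with the Baker--Campbell--Hausdorff product. We denote by $\GIV\hb$ the group obtained in the same way from $\giv\hb$.
\end{definition}

For $\Gamma=(\Gamma_n)\in\fa_A$, put $\Gamma(\alpha)=\sum_n\Gamma_n(\alpha,\dots,\alpha)$. The master equation reads $\rd\alpha+\theta(\alpha)=0$, so the Leibniz rule gives
\begin{equation}\label{eq:eval}
\rd^\alpha\big(\Gamma(\alpha)\big)=(\partial\Gamma)(\alpha)
\end{equation}
for all its solutions. An even cycle $\Gamma$ acts by its pre-Lie exponential, that is, $\Gamma\cdot\alpha$ is the value at time $1$ of the flow $\dot\alpha=\Gamma(\alpha)$. This defines an action of $\GGRT$ on gauge classes \cite[Theorem~4.21]{DSVV24}. The action of $\rG$ is defined for all complete $\CGra$-algebras and is functorial \cite[Theorem~3.16]{DSVV24}.

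\medskip

Let $\GC$ be the space of series of connected graphs with standard edges, without loops, and with all valences at least $2$. We write $b_1$ for the first Betti number of a graph. We will use two known results.
\begin{itemize}
\item[(W)] The inclusion of the dg Lie subalgebra $\fa_0'=(\GC\oplus\K\omega)\hb$ into $\fa_0$ is a quasi-isomorphism modulo $\hbar$, and hence a quasi-isomorphism. Modulo $\hbar$, the homology of $\GC$ is spanned by the polygons with $5,9,13,\dots$ edges for $b_1=1$, and it is computed by the at least trivalent graphs for $b_1\geqslant2$ \cite[Proposition~3.4]{Wil15}.
\item[(K)] The complex $(\GC,\partial|_{\hbar=1})$ is acyclic. This follows from (W) and \cite[Corollary~4]{KWZ17}, see also \cite[Proposition~3.32]{DSVV24}.
\end{itemize}
In particular, $\rG=H_\ev(\GC\hb)$.

\section{Homology of the tautological graph complex}\label{sec:homology}

In this section, we exhibit a small dg Lie subalgebra of $\fa_A$ and prove that it carries all the homology that does not come from $\fa_0$.

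\subsection{The Givental subalgebra}
Choose a graded complement $\overline\rM_0$ of $\K\II$ in $\rM_0$. Let $\overline\rE$ be the sum of $s^{-1}\overline\rM_0$ and of the part of $\rE$ of positive weight. Then $\rE=\K\epsilon\oplus\overline\rE$, and both $\rd_\rE$ and the action of $\fL$ take values in $\overline\rE$. So sending $\fL$ and $\overline\rE$ to zero defines a retraction of dg operads $\Taut\to\CGra$. We get
\[\fa_A=\fa_0\oplus\fk\ ,\]
where $\fk$ is the dg ideal spanned by the graphs with a non-trivial vertex label or an edge labeled by $\overline\rE$.

We view $\rE$ as an abelian Lie algebra, and equip $\fc=\fL\ltimes\overline\rE$ with the differential $\rd_\rE+[\epsilon,-]$. This differential vanishes on the elements $\ell$ and $T$, and it sends $R$ to $s^{-1}\big(R(\psi_1)+R^{(12)}(\psi_2)\big)$.

\begin{lemma}\label{lem:j}
Sending $X\in\fL$ to the vertex labeled by $X$, and $m$ to $\theta_m$, defines a morphism of dg Lie algebras $j\colon\fc\hb\to\fk$.
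\end{lemma}

\begin{proof}
Relation \eqref{eq:relation} gives $[X,\theta_m]=\theta_{X\cdot m}$, and clearly $\rd_\rE\theta_m=\theta_{\rd_\rE m}$. For $m,m'\in\rE$, the product $\theta_m\star\theta_{m'}$ is a combination of the connected graphs with two edges, labeled by $m$ and $m'$ in this order. The path has coefficient $1$. The double edge, and each of the two graphs made of an edge and a loop, has coefficient $\hbar/2$. The graph with two loops has coefficient $\hbar^2/4$. This expression is graded symmetric in $m$ and $m'$, so $[\theta_m,\theta_{m'}]=0$. Since $\theta=\theta_\epsilon$, the map $j$ commutes with the differentials.
\end{proof}

Let $\fs\subset\fL$ be the Lie subalgebra defined by the symplectic condition $R(\psi)+R^{(12)}(-\psi)=0$. For $X=\ell+R+T\in\fs$, we put
\[
Q_R=\frac{R(\psi_1)+R^{(12)}(\psi_2)}{\psi_1+\psi_2}\in\rM
\qquad\text{and}\qquad \widehat X=X-\theta_{Q_R}\in\fa_A\ .
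\]
At $\hbar=1$, these elements act on strict CohFTs by the formulas of Givental and Teleman \cite[Section~4.2]{DSVV24}.

\begin{lemma}\label{lem:c}
There is an isomorphism of Lie algebras $H(\fc)\cong\fs\times s^{-1}\overline\rM_0$, where the second factor is abelian. The class of $X\in\fs$ is sent by $j$ to that of $\widehat X$.
\end{lemma}

\begin{proof}
The map $\rd_\rE\colon\rM\to s^{-1}\rM$ is injective. Setting $(\psi_1,\psi_2)=(\psi,-\psi)$ identifies its cokernel with the space of series satisfying $F^{(12)}(-\psi)=F(\psi)$. The induced map from $\fL$ to this cokernel is $R\mapsto R(\psi)+R^{(12)}(-\psi)$. Its kernel is $\fs$, and its image consists of all such series without constant term. So the homology is $\fs$ for $u=0$, and $s^{-1}\overline\rM_0$ for $u=1$. The projection $\fc\to\fL$ respects brackets. The second summand is central, since there is no homology of positive weight with $u=1$.
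\end{proof}

\subsection{Contraction along a mark}
Consider graphs whose vertices carry two kinds of flags: halves of odd edges, called \emph{plain}, and numbered \emph{marks}. Assume that every vertex carries at least one flag. Let $\sigma$ be the sum, over all vertices and all unordered partitions of their flags into two non-empty parts, of the splitting of the vertex along a new plain edge.

For a mark $s$, let $p_s\Gamma$ be obtained by moving $s$ to a new vertex, joined to the old one by a new plain edge. The map $p_s$ is a bijection onto the graphs in which the vertex of $s$ carries exactly one other flag, this flag being half of a plain edge. Let $h_s$ be the inverse of $p_s$ on these graphs, and zero on all the others.

\begin{lemma}\label{lem:mark}
The element $(\sigma h_s+h_s\sigma)\Gamma$ is zero if $s$ is the only flag at its vertex, and is equal to $\Gamma$ otherwise.
\end{lemma}

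\begin{proof}
The splittings of the old vertices of $p_s\Gamma'$ correspond to the splittings of $\Gamma'$, with the two new edges in the opposite order. The new vertex has one splitting. Hence $\sigma p_s=-p_s\sigma+p_sp_s$, and for $\Gamma=p_s\Gamma'$ we get
\[(\sigma h_s+h_s\sigma)\Gamma=\sigma\Gamma'-\sigma\Gamma'+p_s\Gamma'=\Gamma\ .\]
If $\Gamma$ is not in the image of $p_s$, then $h_s\Gamma=0$. The only term of $\sigma\Gamma$ in this image is the one that separates $s$ from all the other flags at its vertex. It is equal to $p_s\Gamma$, and it occurs exactly when there is another flag.
\end{proof}

\begin{proposition}\label{prop:key}
The map $j\colon\fc\hb\to\fk$ is a quasi-isomorphism. The subcomplex $\fk^+\subset\fk$ spanned by the graphs with $b_1\geqslant1$ is acyclic.
\end{proposition}

\begin{proof}
By the $\hbar$-adic filtration, it is enough to work modulo $\hbar$. The differential is then $\rd_\rE+[\vartheta,-]$, which preserves $b_1$. Using the Poincar\'e--Birkhoff--Witt theorem, we write vertex labels as symmetrized products of elements of $\fL$, which we call \emph{letters}. We filter by the number of letters plus the number of dashed edges. This filtration is finite in each weight. The associated graded differential of $\fc$ is zero.

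Let us compute that of $\fk$. We regard the standard edges as plain. The marks are the letters and the two ends of each edge labeled by $\overline\rE$. Every graph of $\fk$ has a mark, and so each of its vertices has a flag. The term $\rd_\rE$ lowers the filtration. By \eqref{eq:relation}, inserting $\vartheta$ into a vertex distributes its letters and half-edges between two vertices, up to terms with fewer letters. The terms in which one of the two vertices receives nothing attach a bare univalent vertex, and they cancel with $\vartheta\star\Gamma$. So the associated graded differential is $-\sigma$.

The operator $h=\sum_sh_s$ does not depend on the numbering of the marks. It preserves connectedness and $b_1$, since it only contracts edges that are not loops. By Lemma~\ref{lem:mark}, the operator $\sigma h+h\sigma$ multiplies a graph by the number $\nu$ of marks that are not alone at their vertex. The number $\nu$ is preserved by $\sigma$, so the summands with $\nu>0$ are acyclic. A connected graph with $\nu=0$ is either a single vertex with a single letter, or a single edge labeled by $\overline\rE$ between two bare vertices. These graphs have $b_1=0$, and $j$ maps $\fc$ isomorphically onto their span. Both claims follow.
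\end{proof}

\subsection{The product decomposition}

\begin{theorem}\label{thm:split}
The dg Lie algebras $\fa_A$ and $\fa_0\times\fc\hb$ over $\K\hb$ are connected by a zigzag of quasi-isomorphisms. The inclusion of $\fa_0$ and the map $j$ induce an isomorphism of Lie algebras
\[
H(\fa_0)\times\big(\fs\times s^{-1}\overline\rM_0\big)\hb\ \cong\ H(\fa_A)\ .
\]
\end{theorem}

\begin{proof}
The number $b_1$ is additive under composition. So $\fk^+$ is a dg ideal of $\fa_A$, and $[\fa_0',\fk]\subset\fk^+$, because all the graphs of $\fa_0'$ have $b_1\geqslant1$. We therefore have morphisms of dg Lie algebras
\[
\fa_0\times\fc\hb\longleftarrow\fa_0'\times\fc\hb\longrightarrow\fa_A/\fk^+\longleftarrow\fa_A\ .
\]
They are quasi-isomorphisms by (W) and Proposition~\ref{prop:key}. We conclude with Lemma~\ref{lem:c}.
\end{proof}

The dg Lie algebra $\fa_A$ has one more grading, given by $c(\hbar^k\Gamma)=b_1(\Gamma)-k$. The map $\Gamma\mapsto\hbar^{b_1(\Gamma)}\Gamma$ identifies $\fb_A$ with the component $c=0$.

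\begin{corollary}\label{cor:classical}
We have $H(\fb_A)=\K\omega\oplus\fs\oplus s^{-1}\overline\rM_0$. In particular,
\[\giv\cong\fs_\ev\times s^{-1}(\rM_0)_\od\ ,\]
where the second factor is abelian.
\end{corollary}

\begin{proof}
We take the component $c=0$ in Theorem~\ref{thm:split}. It contains $j(\fc)$, and the corresponding component of $H(\fa_0)$ is spanned by $\hbar\omega$, by (W) and (K).
\end{proof}

\begin{remark}\label{rem:correction}
In \cite[Theorem~4.12]{DSVV24}, the homology of $\fb_A$ is said to be spanned by all the symmetric tensors in these classes. In fact, only the linear ones occur. The proof given there uses a homotopy that erases an edge, and this does not preserve connectedness. For a direct check, consider the graph made of a standard edge between two vertices labeled by $e_1$. It appears in the differential of the vertex labeled by $e_1^2$, and in that of no other basis graph. So $e_1^2$ does not extend to a cycle. The embeddings of \cite[Theorem~4.22]{DSVV24} are not affected, and they follow from the next theorem.
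\end{remark}

\begin{theorem}\label{thm:main}
The embedding of $\rG$ and the $\K\hb$-linear extension of the embedding of $\GIV$ induce an isomorphism of groups
\[\rG\times\GIV\hb\ \cong\ \GGRT\ .\]
The factor $\rG$ is the closure of the $\hbar$-torsion of $H_\ev(\fa_A)$.
\end{theorem}

\begin{proof}
The isomorphism is the even part of Theorem~\ref{thm:split}, combined with Corollary~\ref{cor:classical}. The module $\giv\hb$ has no torsion. For each $u$, the graphs of $\GC$ with $u$ edges are finite in number. Once $\hbar$ is inverted, the rescaling $\Gamma\mapsto\hbar^{b_1(\Gamma)}\Gamma$ identifies $\partial|_{\hbar=1}$ with $\partial$. So each $H^{[u]}(\GC\hb)$ is a torsion module, by (K).
\end{proof}

\subsection{The size of the universal deformation group}
One could hope that $\rG$ is generated by $\GRT_1$ over $\K\hb$. The part of the Lie algebra $\mathfrak{grt}_1$ with $u=2h$ edges embeds into the degree $h$ part of a free Lie algebra on two generators, so its dimension grows at most exponentially. The following statement therefore rules this out.

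\begin{proposition}\label{prop:size}
Let $0<C<1/(2\pi e)$. For all large enough $g\equiv2\pmod 4$, the part of $\rG$ with at most $3g-2$ edges needs more than $(Cg)^g$ generators as a $\K\hb$-module.
\end{proposition}

\begin{proof}
Let $F^c\subset(\GC,\partial|_{\hbar=1})$ be spanned by the graphs with $b_1\geqslant c$. It is isomorphic to the component of degree $c$ of $\GC\hb$. The module in question is finite-dimensional and graded by $c$, and $\hbar$ has degree $-1$. So its number of generators is at least the dimension of any one component, for instance
\[\sum_{u\leqslant3g-2,\ u\ \ev}\dim H^{[u]}(F^{g+1})=\sum_{u\leqslant3g-3,\ u\ \od}\dim H^{[u]}(F^1/F^{g+1})\ ,\]
where the equality follows from (K). We filter $F^1/F^{g+1}$ by $b_1$. By (W), the first page is odd for $b_1=1$, and lies in degrees $u\leqslant3g-3$ for $2\leqslant b_1\leqslant g$. Each odd class that disappears from the spectral sequence takes an even class with it. So the above sum is at least $-\sum_{h=2}^g\chi_h$, where $\chi_h$ is the Euler characteristic of the complex of at least trivalent graphs with $b_1=h$. By \cite[Theorem~1.1]{Bor24}, we have
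\[\chi_h\sim(-1)^{h/2}\sqrt{8\pi/h^3}\,\big(h/2\pi e\big)^h\ \text{ for even }h\ ,\qquad \chi_h=O\big(h^{h/2}\big)\ \text{ for odd }h\ .\]
For $g\equiv2\pmod4$, the term $-\chi_g$ is positive and dominates the sum.
\end{proof}

\section{Action of the universal deformation group}\label{sec:free}

The group $\rG$ does not change $\alpha^{[0]}$, since all its graphs have edges. In this section, we show that it nevertheless acts freely on a large part of the moduli space. Classes of cohomological degree zero are enough to detect this.

\subsection{Theories with a simple factor}
Let $\ft_A$ be the quotient of $\fg_A\hb$ by the graphs with a vertex label of positive degree. Its elements are series of stable graphs whose vertices carry nothing but a genus. It is a complete $\CGra$-algebra, and the operations of positive weight act on it by zero. We define $\ft_V$ in the same way for any free $\K\hb$-module $V$ of finite rank with a perfect pairing. In particular, $\ft_0$ is the ideal of graphs without legs.

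\begin{definition}[Simple factor]
The component of type $(0,3)$ of the underlying strict theory of $\alpha$ defines, modulo $\hbar$, a commutative associative product on $H_A$. We say that $\alpha$ \emph{has a simple factor} if this possibly non-unital algebra has a field as a direct factor.
\end{definition}

This holds for the image of any semisimple CohFT under the Buryak--Rossi functor of \cite[Section~2.4]{DSVV24}, which does not change the product.

\medskip

Suppose for the moment that $\rd_A=0$, that $\K$ is algebraically closed, and that $\alpha\in\ft_A$ is a solution with a simple factor. Each of $\rd$, $\Delta$, and $\{\,,\}$ adds exactly one edge. So $\alpha^{[0]}$ is a solution too, and we put $D=\rd^{\alpha^{[0]}}$. By the gluing axioms, the component of type $(g,n)$ of $\alpha^{[0]}$ is $\hbar^g$ times the contraction of copies of its component of type $(0,3)$ along a connected trivalent graph.

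The idempotent of the simple factor lifts to the $\hbar$-adically complete algebra $A\hb$. This gives an orthogonal decomposition into ideals $A\hb=\K\hb a\oplus V'$, with $\langle a,a\rangle=1$ and $a^2=qa$ for a unit $q\in\K\hb$. We write $\ft_a$ for $\ft_{\K\hb a}$. Then
\begin{equation}\label{eq:alpha0}
\alpha^{[0]}=\sum_{2g-2+n>0}\hbar^gq^{2g-2+n}\,\frac{(a^n)_g}{n!}+\alpha'\ ,\qquad\alpha'\in\ft_{V'}\ ,
\end{equation}
where $(a^n)_g$ is the vertex of genus $g$ with $n$ legs labeled by $a$.

Let $\chi$ multiply a graph of type $(g,n)$ by $2g-2+n$. For $b\in V'$, let $\rho_b$ be the infinitesimal isometry which sends $a$ to $b$ and $V'$ into $\K\hb a$, acting on the legs. These operators are derivations that commute with $\rd$ and $\Delta$, so $\chi\beta$ and $\rho_b\beta$ are $\rd^\beta$-cycles for any solution $\beta$. Together with \eqref{eq:eval}, this gives a chain map
\[
\mathcal E_\beta\colon\GC\hb\oplus\K\hb\oplus V'\to(\ft_A,\rd^\beta)\ ,\qquad(\gamma,k,b)\mapsto\gamma(\beta)+k\,\chi\beta+\rho_b\beta\ .
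\]
The last two summands of its source lie in degree $u=0$ and have zero differential.

\subsection{Homology of the twisted complex}

\begin{proposition}\label{prop:twisted}
For the differential $D$, the map $\mathcal E_{\alpha^{[0]}}$ induces quasi-isomorphisms
\[
\GC\hb\oplus\K\hb\to(\ft_a+\ft_{V'})/\ft_{V'}=\ft_a/\ft_0
\qquad\text{and}\qquad
V'\to\ft_A/(\ft_a+\ft_{V'})\ .
\]
Hence it induces a quasi-isomorphism to $\ft_A/\ft_{V'}$.
\end{proposition}

\begin{proof}
It is enough to work modulo $\hbar$. Then $\Delta$ disappears and $\alpha^{[0]}$ has genus zero, so $D$ preserves the total genus. The term $\{\alpha',-\}$ raises the number of legs labeled by $V'$. We filter by this number and so discard this term. We then number these legs by a set $S$.

Put $x=qa$, and record the legs labeled by $x$ at a vertex by a power series in $x$. We obtain the complex $Y(S)$ of series of stable graphs with legs indexed by $S$ and with at least one leg $x$. By \eqref{eq:alpha0}, its differential is $-\rd_1-\rd_2+\rd_3$, where $\rd_3$ replaces a leg $x$ by an edge to a new vertex of genus zero labeled by $e^x-1-x$. We have to show that $H(Y(S))$ is given by
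\begin{itemize}
\item the classes $\gamma(\alpha^{[0]})$, forming a copy of $H(\GC)$, and one class with leading term $x^3$, if $S=\emptyset$,
\item one class with leading term $sx^2$, if $S=\{s\}$,
\item zero, if $|S|\geqslant2$.
\end{itemize}
Indeed, $x^3$ and $sx^2$ are non-zero multiples of the leading terms of $\chi\alpha^{[0]}$ and $\rho_b\alpha^{[0]}$. Leading terms refer to the complete filtration by the number of legs, whose associated graded differential is $-\rd_1-\rd_2$.

Graphs with a double edge vanish, so a splitting never separates the two halves of a loop. We may thus treat each loop, and each unit of genus of a vertex, as a single flag, which we call \emph{heavy}. We give size $2$ to heavy flags and size $1$ to the other flags. Stability means that the flags at each vertex have total size at least $3$. The \emph{core} of a graph is what remains after deleting its loops and legs and then repeatedly deleting univalent and isolated vertices. The complex $Y(S)$ is the direct sum of three subcomplexes, which we treat in turn.

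\medskip

\textsc{Graphs of genus zero.} By the Koszul duality between commutative and Lie algebras \cite{GK94}, the $\rd_2$-homology of stable trees with numbered legs is carried by trivalent trees. Once a leg is chosen as the root, it is the multilinear part of the free Lie superalgebra on odd generators indexed by the other legs.

If $S=\emptyset$, the part of the first page with $n$ legs is therefore a quotient of the part of length $n-1$ of the free Lie superalgebra on one odd generator. This vanishes for $n>3$, and only $x^3$ remains.

If $S\ne\emptyset$, we choose a root $s\in S$. The first page is spanned by the Lie words of length at least $2$ that contain $x$ and are multilinear in $S\smallsetminus\{s\}$. The map $\rd_3$ induces, up to sign, the derivation $x\mapsto\frac12[x,x]$. If $S=\{s\}$, the only such word is $[x,x]$, which corresponds to $sx^2$. If $|S|\geqslant2$, this complex is a direct summand of the complex of the corresponding associative words, by the Poincar\'e--Birkhoff--Witt theorem. The latter is a sum of non-trivial tensor powers of the complex $x\K[x]$ with the derivation $x\mapsto x^2$, which is acyclic.

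\medskip

\textsc{Graphs of positive genus with empty core.} We claim that this part is already acyclic for $\rd_1+\rd_2$. In type $(1,1)$, it consists of two graphs, and $\rd_1$ sends one to a non-zero multiple of the other. In the other types, we filter by the number of loops, so that only $\rd_2$ remains. We number the heavy flags and choose one. The other flags at its vertex either have total size at least $2$, or consist of a single half-edge. The graphs of the second kind span a subcomplex. The component of $\rd_2$ from the first kind to the second moves the chosen flag to a new vertex, and it is bijective. So the complex is the cone of an isomorphism.

\medskip

\textsc{Graphs with non-empty core.} Put $y=e^x-1$. Let $C(S)$ be spanned by the graphs that have no heavy flags and no vertices outside their core, whose vertices are labeled by $1$, by $y$, or by a single leg from $S$, and in which $y$ occurs. By stability, a bivalent vertex of the core is not labeled by $1$.

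This is a subcomplex. Indeed, at a vertex labeled by $y$, the terms of $\rd_2$ that create a vertex outside the core add up to $e^x\otimes(e^x-1-x)$, and they cancel with $\rd_3$. What remains is $-\sigma$, where $\sigma$ partitions the half-edges into two non-empty parts, distributes the labels by
\begin{equation}\label{eq:coproduct}
1\mapsto1\otimes1\ ,\qquad y\mapsto y\otimes1+1\otimes y+y\otimes y\ ,\qquad s\mapsto s\otimes1+1\otimes s\ ,
\end{equation}
and discards the unstable terms.

The inclusion of $C(S)$ is a quasi-isomorphism. To see this, we filter by the number of legs and then by the number of edges of the core. For a fixed core, we get the coinvariants of a tensor product, over the vertices of the core, of the complexes formed by what is attached to that vertex. The attached flags may be absent, be a single leg, be a single half-edge, or have total size at least $2$. As above, the last two cases form the cone of an isomorphism, which moves all the attached flags to a new vertex. The first two cases give exactly the associated graded of $C(S)$.

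Next, let $\widetilde C(S)$ be defined like $C(S)$, but allowing bivalent vertices labeled by $1$. The projection $\widetilde C(S)\to C(S)$ is a quasi-isomorphism. Indeed, filter its kernel by the number of the other vertices, of which there is at least one. The graded differential lengthens the strings of bivalent vertices labeled by $1$. On a string of $k$ such vertices, it is an alternating sum of $k+2$ equal terms, so it is non-zero exactly for odd $k$. Thus the empty string splits off, and the non-empty strings form an acyclic complex. Every graph of the kernel has a non-empty string.

Finally, $\widetilde C(S)$ is the quotient of the complex defined without requiring a label $y$ by the subcomplex of graphs in which $y$ does not occur. We replace the basis element $y$ by $z=1+y$, which \eqref{eq:coproduct} sends to $z\otimes z$. So $\widetilde C(S)$ is the direct sum of the complex of graphs with all vertices labeled by $z$, and of the complex of graphs with some but not all vertices labeled by $z$.

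In the latter complex, consider the edges with exactly one end at a vertex labeled by $z$, and declare these ends to be marks. There is at least one mark, and none is alone at its vertex. The maps $p_s$, with the new vertex labeled by $z$, and $h_s$ preserve this class of graphs. So this complex is acyclic by Lemma~\ref{lem:mark}. The former complex is zero if $S\ne\emptyset$, and is $\GC$ if $S=\emptyset$. By \eqref{eq:alpha0}, for a graph $\gamma$ of $\GC$, the element $\gamma(\alpha^{[0]})$ is $q^{2b_1(\gamma)-2}$ times the image of $\gamma$ with all its vertices labeled by $z=e^x$. This concludes the proof.
\end{proof}

\subsection{Freeness}
We return to an arbitrary field $\K$ and an arbitrary differential $\rd_A$.

\begin{theorem}\label{thm:free}
The group $\rG$ acts freely on the gauge classes of quantum homotopy CohFTs with a simple factor. More precisely, if $\alpha$ is such a theory and $\gamma\in\rG$ is non-trivial, then the images of $\gamma\cdot\alpha$ and $\alpha$ in $\ft_A$ are not gauge equivalent.
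\end{theorem}

\begin{proof}
We embed $H_A$ into the cycles of $A$. The inclusion $\ft_{H_A}\subset\ft_A$ is a morphism of $\CGra$-algebras. It is a quasi-isomorphism for each value of $2g-2+n$, as one sees by filtering by the number of edges. By the Goldman--Millson theorem for complete dg Lie algebras \cite{DR15}, it induces a $\rG$-equivariant bijection on gauge classes. So we may assume that $\rd_A=0$. Extending scalars preserves gauge equivalences and keeps $\gamma$ non-trivial, so we may also assume that $\K$ is algebraically closed. Let $O(u)$ stand for terms with at least $u$ edges.

We first move $\alpha$ into the subalgebra $\ft_a+\ft_{V'}$. Suppose that $\alpha^{[i]}$ lies in it for $i<u$, where $u\geqslant1$. The master equation shows that $\alpha^{[u]}$ is a $D$-cycle in $\ft_A/(\ft_a+\ft_{V'})$. By Proposition~\ref{prop:twisted}, there is an odd $\xi$ with $u-1$ edges such that $\alpha^{[u]}+D\xi\in\ft_a+\ft_{V'}$. We have $\xi\cdot\alpha=\alpha+D\xi+O(u+1)$. The composite of these gauge transformations converges, since the number of edges is bounded in terms of $2g-2+n$. So we may assume that $\alpha\in\ft_a+\ft_{V'}$. Then $\ft_{V'}$ is a subcomplex for $\rd^\alpha$.

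Represent $\gamma$ by a cycle $\gamma^{[u]}+O(u+1)$ of $\GC\hb$, where $\gamma^{[u]}$ is not a boundary. Suppose that $\gamma\cdot\alpha=\xi\cdot\alpha$. The operator $\{\xi,-\}$ adds at least one edge, so \eqref{eq:gauge} gives
\[\rd^\alpha\xi=\gamma^{[u]}(\alpha^{[0]})+O(u+1)\ .\]
We read this equation in $\ft_A/\ft_{V'}$. If the lowest term $\xi^{[i]}$ of $\xi$ has $i<u-1$, it is a $D$-cycle. By Proposition~\ref{prop:twisted}, we can write $\xi^{[i]}=\mathcal E_{\alpha^{[0]}}(\eta)+D\zeta$, with $\eta$ a cycle of degree $i$ and $\zeta$ of degree $i-1$. Subtracting the $\rd^\alpha$-cycle $\mathcal E_\alpha(\eta)+\rd^\alpha\zeta$ from $\xi$ removes this term and preserves the equation. After finitely many steps, we obtain $D\xi^{[u-1]}=\mathcal E_{\alpha^{[0]}}(\gamma^{[u]})$. This contradicts Proposition~\ref{prop:twisted}.
\end{proof}

\begin{corollary}
Suppose that $\rd_A=0$, and let $\alpha$ be a strict theory with a simple factor. For non-trivial $\gamma\in\rG$, the theory $\gamma\cdot\alpha$ is not gauge equivalent to any strict theory.
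\end{corollary}

\begin{proof}
Such a strict theory would be the underlying strict theory of $\gamma\cdot\alpha$, which is $\alpha$.
\end{proof}

In rank one, the same computation identifies $\rG$ with a moduli space.

\begin{theorem}\label{thm:torsor}
Let $A=\K a$, with $\langle a,a\rangle=1$. The group $\rG$ acts freely and transitively on the gauge classes of the solutions of the master equation in $\ft_A/\ft_0$ whose part without edges is $\alpha=\sum\hbar^g(a^n)_g/n!$\,.
\end{theorem}

\begin{proof}
The last step of the preceding proof takes place in $\ft_A/\ft_0$ and gives freeness. Let $\beta$ be such a solution, and suppose that $\beta=\xi\cdot(\gamma\cdot\alpha)+O(u)$, with $u\geqslant1$. The difference of these two solutions in degree $u$ is an even $D$-cycle. By Proposition~\ref{prop:twisted}, it is equal to $\gamma'(\alpha)+D\xi'$, where $\gamma'$ is an even cycle with $u$ edges and $\xi'$ is odd with $u-1$ edges. Replacing $(\gamma,\xi)$ by $(\gamma+\gamma',\xi+\xi')$ improves $O(u)$ to $O(u+1)$. We conclude by passing to the limit.
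\end{proof}

\section{Kernel of the action}\label{sec:kernel}

In this section, we find three families of elements of $\GIV\hb$ that fix every gauge class, and we prove that they generate the kernel of the action of $\GGRT$.

\subsection{Elements that act trivially}
For odd $w$, put $Q_w=(\psi_1^w+\psi_2^w)/(\psi_1+\psi_2)$. Mumford's formula \cite{Mum83}, in its form with marked points, reads
\begin{equation}\label{eq:mumford}
\frac{(w+1)!}{B_{w+1}}\,\mathrm{ch}_w=\kappa_w-\sum_{i=1}^n\psi_i^w+\frac12\sum_\iota\iota_*Q_w\quad\text{in }H^\bullet(\oM_{g,n})\ ,
\end{equation}
where $B_{w+1}$ is a Bernoulli number. Its effect on the action on strict CohFTs is well known, see \cite[Section~8]{Tel12}.

\begin{definition}[Mumford elements and null ideal]
The \emph{Mumford elements} are
\[\mu_w=\II\psi^w-e_w+\frac{(w+1)!}{B_{w+1}}f_w\in\fs_\ev\ ,\qquad w=1,3,5,\dots\]
The \emph{null ideal} $\fn\subset\giv$ is the closed span of the Mumford elements, of the elements $R+T\in\fs_\ev$ whose coefficients are $\rd_A$-exact, and of $s^{-1}(\rM_0)_\od$.
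\end{definition}

The Mumford elements are central, since $[\II\psi^w,T]=[e_w,T]$. So $\fn$ is an ideal. By Corollary~\ref{cor:classical}, the quotient $\giv/\fn$ is the Lie algebra of even elements
\[\sum_{i\geqslant1}k_ie_i+R+T\ ,\qquad R\in\psi H_A^{\otimes2}[[\psi]]\ ,\quad R(\psi)+R^{(12)}(-\psi)=0\ ,\quad T\in\psi^2H_A[[\psi]]\ .\]

\begin{proposition}\label{prop:null}
The elements of $\fn\hb$ fix the gauge class of every quantum homotopy CohFT.
\end{proposition}

\begin{proof}
For each generator of $\fn$, represented by a cycle $\Gamma$, we construct an odd element $F(\alpha)$, at most quadratic in $\alpha$, such that $\Gamma(\alpha)=\rd^\alpha F(\alpha)$ for all solutions $\alpha$. The construction preserves weights, so it extends to all of $\fn\hb$ by linearity and continuity.

This is enough. Indeed, the flow $\alpha_t$ of $\Gamma$ is polynomial in $t$ in each type $(g,n)$, because $\Gamma$ raises the cohomological degree or the number of edges. It satisfies $\dot\alpha_t=\rd^{\alpha_t}F(\alpha_t)$. The time-dependent element $F(\alpha_t)$ integrates to a path in the prounipotent gauge group, whose endpoint carries $\alpha$ to $\Gamma\cdot\alpha$.

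\medskip

\textsc{Constant labels.} Let $m\in(\rM_0)_\od$, and let $R=m/2$ act on legs. This constant operator does not belong to $\fL$, but it still commutes with $\rd$, and its commutators with $\Delta$ and $\{\,,\}$ are given by \eqref{eq:relation}. So \eqref{eq:eval} applies and gives $\rd^\alpha(R(\alpha))=\theta_{s^{-1}m}(\alpha)$.

\medskip

\textsc{Exact coefficients.} Write $R+T=\rd_AX'$, with $X'=R'+T'$ odd. By averaging, we may assume that $R'$ satisfies the symplectic condition. Then $\widehat{X'}$ is a cycle in the complex associated to the space $A$ with zero differential. Restoring $\rd_A$ adds to \eqref{eq:eval} the term in which it acts on the labels. Hence $\rd^\alpha\big(\widehat{X'}(\alpha)\big)=\widehat{R+T}(\alpha)$.

\medskip

\textsc{Mumford elements.} Let $N$ be the operator on $\fg_A$ that multiplies the label of each vertex in turn by $\frac12\sum_\iota\iota_*Q_w$. Let $P$ multiply a graph by the sum of the classes $\psi^w$ over the halves of its edges. We apply \eqref{eq:mumford} at each vertex. The $\psi$-classes of the legs cancel with the action of $\II\psi^w$, and we get
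\[\widehat{\mu_w}(\alpha)=(N-P)\alpha-\theta_{Q_w\II}(\alpha)\ .\]
Let $K$ be the odd operator that, for each edge of a stable graph in turn, multiplies by $Q_w$ evaluated on the $\psi$-classes of its two halves and then contracts the edge by push-forward. We claim that
\[K(\rd_1+\rd_2)+(\rd_1+\rd_2)K=N-P\ .\]
In the first product, the terms in which $K$ contracts the new edge give $N$, by the projection formula. The second product is computed by the excess intersection formula for boundary strata \cite[Section~A.4]{GP03}. Its transverse terms, in which the contracted edge and the new edge are distinct, cancel the remaining terms of the first product, because edges are odd. Its excess terms restore the contracted edge with the factor $-(\psi_1+\psi_2)Q_w=-\psi_1^w-\psi_2^w$, and they give $-P$. This proves the claim.

Similarly, $K$ contracts either the edge created by $\Delta$ or by the bracket, or an old edge. Therefore
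\[K\big(\hbar\Delta\alpha+\tfrac12\{\alpha,\alpha\}\big)=\theta_{Q_w\II}(\alpha)-\hbar\Delta K\alpha-\{\alpha,K\alpha\}\ .\]
Applying $K$ to the master equation now gives $\widehat{\mu_w}(\alpha)=-\rd^\alpha(K\alpha)$.
\end{proof}

\subsection{The effective group}
We use the following consequence of the theorems of Miller \cite{Mil86} and Looijenga \cite{Loo96}: in any fixed degree and for large $g$, there are no polynomial relations between the classes $\kappa_i$, for $i\geqslant1$, and $\psi_1,\dots,\psi_n$ in $H^\bullet(\M_{g,n})$.

\begin{theorem}\label{thm:kernel}
Suppose that $H_A$ has a non-zero even element. The kernel of the action of $\GGRT=\rG\times\GIV\hb$ on the gauge classes of quantum homotopy CohFTs on $A$ is the subgroup $\fn\hb$ of the second factor. In other words, the group
\[\rG\times\exp\big((\giv/\fn)\hb\big)\]
acts faithfully.
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{prop:null}. Conversely, suppose that $(\gamma,X)$ acts trivially. Modifying $X$ by an element of $\fn\hb$, we may assume that it lies in $\fs_\ev\hb$ and involves no $f_j$.

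We embed $H_A$ into the cycles of $A$, so that strict theories on $H_A$ are theories on $A$. The pairing on $H_A$ is non-degenerate, so the even vectors $a$ with $\langle a,a\rangle\ne0$ span its even part. For each of them, the classes
\[\alpha^a_{g,n}=\big(\lambda_g+\lambda_{g-1}\hbar+\dots+\hbar^g\big)\,\langle a,a\rangle^{3g-3+n}\,a^{\otimes n}\ ,\]
where the $\lambda_i$ are the Hodge classes, form a strict theory with a simple factor. It is the image of a topological field theory under the Buryak--Rossi functor. The element $X$ has positive weight, so it acts as the identity on $\ft_A$. Theorem~\ref{thm:free}, applied to $\alpha^a$, shows that $\gamma$ is trivial.

The underlying strict theory is a gauge invariant. So the image of $X$ in $(\giv/\fn)\hb$ fixes every strict theory on $H_A$. Suppose that its components of weight less than $w$ vanish. Write its component of weight $w$ as $ke_w+r\psi^w+b\psi^{w+1}$, where $r$ is viewed as an even endomorphism of $H_A\hb$. It remains to show that $k$, $r$, and $b$ vanish.

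Consider the part of $X\cdot\alpha^a-\alpha^a$ of type $(g,1)$ and degree $2w$, and restrict it to $\M_{g,1}$. The dashed edges do not contribute, since they produce classes supported on the boundary. Up to the factor $\hbar^g\langle a,a\rangle^{3g-2}$, we obtain
\[\psi_1^w\,r(a)+\big(k+\langle a,a\rangle\langle a,b\rangle\big)\,\kappa_w\,a=0\ .\]
Taking $g$ large, we get $r(a)=0$ and $k+\langle a,a\rangle\langle a,b\rangle=0$. Rescaling $a$ shows that $k=0$ and $\langle a,b\rangle=0$. Since $b$ is even, it is zero, and $r$ vanishes on even vectors.

To treat an odd vector $v\in H_A$, we use a minimal class, following an idea of Pandharipande and Zvonkine \cite{PZ19}. For large $g$, the class $\psi_1^{2w}-\psi_2^{2w}$ is non-zero on $\M_{g,2}$. By Poincar\'e duality, it pairs non-trivially with a compactly supported class of even degree, which we may take to be antisymmetric in the two points. The image $\Lambda\in H^\bullet(\oM_{g,2})$ of this class vanishes on the boundary and satisfies
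\[\int\Lambda\,\psi_1^{2w}\ne0\ ,\qquad\int\Lambda\,\psi_1^w\psi_2^w=0\ .\]
The element $\alpha=\Lambda\otimes v\otimes v$ is even and $\Sy_2$-invariant. It is a strict theory, since $\rd\alpha=0$ and $\langle v,v\rangle=0$. The part of $X\cdot\alpha-\alpha$ of type $(g,2)$ and degree $\deg\Lambda+2w$ gives
\[\Lambda\psi_1^w\otimes r(v)\otimes v+\Lambda\psi_2^w\otimes v\otimes r(v)=0\ .\]
Multiplying by $\psi_1^w$ and integrating, we obtain $r(v)\otimes v=0$. So $r=0$.
\end{proof}

\begin{remark}
Some hypothesis on $A$ is needed in Theorem~\ref{thm:kernel}. If $A$ is acyclic, the Goldman--Millson argument used above shows that every theory is gauge equivalent to one without legs, and $\rG$ acts trivially. We do not know whether $\rG$ acts faithfully when $H_A$ is non-zero and purely odd.
\end{remark}

\end{document}
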